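\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\na}{\nabla}
\newcommand{\te}{\theta}
\newcommand{\ve}{\varepsilon}
\newcommand{\sr}{\sqrt\rho\,}
\newcommand{\Om}{\Omega}

\title{Global Classical Solutions to the Full Compressible Navier--Stokes System in 3D Bounded Domains without a Pointwise Bound on the Initial Density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a viscous, heat-conducting ideal gas in a simply connected bounded domain of $\mathbb R^3$, with slip and Neumann boundary conditions. Li, L\"u and Wang obtained global classical solutions with vacuum when the initial energy lies below a threshold that depends on the maximum of the initial density. We remove this dependence: the threshold need only depend on the $L^p$ norm of the density, for any $p>6$. Small energy can also be replaced by smallness in $H^{-1}$. The density falls below a constant independent of its initial maximum, and it is bounded by $C(1+1/t)$ if the initial temperature has a positive lower bound. In particular, unbounded initial densities generate global weak solutions whose density becomes bounded. The exponent $6$ is sharp, in the sense that the uniform estimates fail for $2\le p<6$ even for arbitrarily small data.
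\end{abstract}

\section{Introduction}

The density $\rho\ge0$, velocity $u$ and temperature $\te\ge0$ of a viscous, heat-conducting ideal polytropic gas obey the full compressible Navier--Stokes system
\begin{equation}\label{ns}
\begin{cases}
\rho_t+\div(\rho u)=0,\\
\rho\dot u=Lu-\na P,\\
c_v\rho\dot\te=\kappa\Delta\te+S.
\end{cases}
\end{equation}
Here $\dot f=f_t+u\cdot\na f$, $P=R\rho\te$, $c_v=R/(\gamma-1)$, and
\[
Lu=\mu\Delta u+(\mu+\lambda)\na\div u,\quad S=Q-P\div u,\quad
Q=\tfrac\mu2|\na u+(\na u)^{\rm tr}|^2+\lambda(\div u)^2 .
\]
The constants satisfy $\mu,\kappa,R>0$, $\gamma>1$ and $2\mu+3\lambda\ge0$, so that $Q\ge0$. The gas fills a simply connected bounded smooth domain $\Om\subset\mathbb R^3$ with outer normal $n$. We prescribe
\begin{equation}\label{ic}
(\rho,\rho u,\rho\te)|_{t=0}=(\rho_0,\rho_0u_0,\rho_0\te_0)
\end{equation}
and
\begin{equation}\label{bc}
u\cdot n=0,\qquad \curl u\times n=0,\qquad \na\te\cdot n=0\qquad\text{on }\partial\Om .
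\end{equation}

In one dimension, global solvability for large data goes back to Kazhikhov--Shelukhin \cite{KS}. In three dimensions, Matsumura--Nishida \cite{MN} treated small smooth perturbations of a constant state, and Hoff \cite{H97} allowed discontinuous data. Weak solutions with large data are known for other pressure laws (Lions \cite{L}, Feireisl \cite{F}). Classical solutions with vacuum, large oscillations and small energy were constructed by Huang--Li--Xin \cite{HLX} for barotropic flow in $\mathbb R^3$, by Cai--Li \cite{CL} for barotropic flow in bounded domains, and by Huang--Li \cite{HL} for \eqref{ns} in $\mathbb R^3$. For \eqref{ns}--\eqref{bc} the corresponding result is due to Li--L\"u--Wang \cite{LLW}. They assume that
\[
C_0=\int_\Om\Big(\tfrac12\rho_0|u_0|^2+R(\rho_0\log\rho_0-\rho_0+1)+c_v\rho_0(\te_0-\log\te_0-1)\Big)dx
\]
is small in terms of $\sup\rho_0$, $\sup\te_0$ and $\|\na u_0\|_{L^2}$.

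The smallness condition has been refined for the Cauchy problem. Wen--Zhu \cite{WZ} and J.~Li \cite{Li} considered vacuum at infinity. For a positive far field, Do--Khai \cite{DK} allow critical Besov data and measure the thermal perturbation in $H^{-1}$. Xu--Zhong \cite{XZ} obtain a threshold depending only on the coefficients, by placing $\sup\rho_0$ as a factor in the quantity that must be small. In all these three-dimensional small-data results the condition involves an upper bound for $\rho_0$, and the density must be close to its reference value in a strong norm. Our aim is to remove both requirements from the theorem of \cite{LLW}.

We write $\int f=\int_\Om f\,dx$, $\bar f=|\Om|^{-1}\int f$, $\|\cdot\|_r=\|\cdot\|_{L^r(\Om)}$, $H^{-1}=(H^1_0)^*$ and $V=\{v\in H^1: v\cdot n=0\text{ on }\partial\Om\}$. We also set
\[
\nu=2\mu+\lambda,\qquad a=R/\nu,\qquad F=\nu\div u-P,\qquad \omega=\curl u .
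\]
As in \cite{LLW}, we normalize $\overline{\rho_0}=1$ and fix $q\in(3,6)$. Data are called \emph{admissible} if $0\le\rho_0\in W^{2,q}$, $0\le\te_0\in H^1\cap L^\infty$, $u_0\in H^2$ satisfies the boundary conditions for $u$, and
\begin{equation}\label{comp}
Lu_0-R\na(\rho_0\te_0)=\sqrt{\rho_0}\,g\qquad\text{for some }g\in L^2 .
\end{equation}
A \emph{classical solution} on $[0,T]$ is a solution of \eqref{ns}--\eqref{bc} such that, for all $\tau\in(0,T)$,
\begin{equation}\label{class}
\begin{cases}
\rho\in C([0,T];W^{2,q}),\qquad \rho\te\in C([0,T];L^2),\\
u\in L^\infty(0,T;H^2)\cap L^2(0,T;H^3)\cap L^\infty(\tau,T;W^{3,q}),\\
\te\in L^\infty(0,T;H^1)\cap L^2(0,T;H^2)\cap L^\infty(\tau,T;H^4),\\
u_t,\ \sqrt t\,\te_t\in L^2(0,T;H^1),\qquad u_t,\ \te_t\in L^\infty(\tau,T;H^2)\cap H^1(\tau,T;H^1).
\end{cases}
\end{equation}
The distance of the data from equilibrium is measured by
\[
D_0=\|\rho_0-1\|_{H^{-1}}+\|\rho_0u_0\|_{H^{-1}}+\|\rho_0(\te_0-1)\|_{H^{-1}} .
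\]
Our main result is the following.

\begin{theorem}\label{th1}
Let $p>6$ and $M>0$. There are positive constants $\ve,C,\alpha$, depending only on $\mu,\lambda,\kappa,R,\gamma,\Om,p$ and $M$, with the following property. If admissible data satisfy
\begin{equation}\label{M}
\|\rho_0\|_p\le M,\qquad \|\na u_0\|_2\le M,\qquad \sup\te_0\le M
\end{equation}
and $D_0\le\ve$, then \eqref{ns}--\eqref{bc} has a unique global classical solution. For all $t\ge0$,
\begin{equation}\label{r1}
\|\rho(t)\|_r\le C\|\rho_0\|_r\quad(1\le r\le\infty),\qquad \|u(t)\|_{H^1}+\|P(t)\|_2\le C .
\end{equation}
For $t\ge1$ we have $\rho\le C$ and, with a constant $\te_\infty\in[C^{-1},C]$,
\begin{equation}\label{r2}
\|\rho-1\|_2+\|u\|_{W^{1,6}}^2+\|\te-\te_\infty\|_{H^2}^2\le Ce^{-\alpha t}.
\end{equation}
If in addition $\te_0\ge\underline\te>0$, then, with $C'$ depending also on $\underline\te$,
\begin{equation}\label{r3}
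\rho(x,t)\le C'(1+t^{-1})\qquad\text{for all }t>0 .
\end{equation}
\end{theorem}

Since no constant depends on $\sup\rho_0$, we can pass to unbounded densities.

\begin{definition}\label{def}
A \emph{weak solution} on $[0,T]$ is a triple with $\rho,\te\ge0$,
\[
\rho\in L^\infty(0,T;L^6),\quad u\in L^\infty(0,T;V)\cap L^2(0,T;L^\infty),\quad \te\in L^2(0,T;H^1),\quad F\in L^1(0,T;L^\infty),
\]
and $u,\te\in L^\infty(\tau,T;W^{1,4})\cap H^1(\tau,T;L^2)$ for all $\tau>0$, such that the following hold. The functions $\rho,\rho u,\rho\te$ are weakly continuous from $[0,T]$ to $L^2$ and satisfy \eqref{ic}. The continuity equation holds against test functions smooth up to $\partial\Om$. For a.e.\ $t$ and all $\varphi\in V$, $\chi\in H^1$,
\begin{align}
\int\big(\rho\dot u\cdot\varphi+F\div\varphi+\mu\,\omega\cdot\curl\varphi\big)&=0,\label{wu}\\
\int\big(c_v\rho\dot\te\chi+\kappa\na\te\cdot\na\chi-S\chi\big)&=0.\label{wt}
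\end{align}
\end{definition}

\begin{theorem}\label{th2}
Let $p>6$ and $M>0$. There is $\ve>0$, with the same dependence, such that all data $0\le\rho_0\in L^p$, $u_0\in V$, $0\le\te_0\in L^\infty$ with \eqref{M} and $D_0\le\ve$ generate a global weak solution. It obeys all the estimates of Theorem \ref{th1}.
\end{theorem}

The exponent $6$ cannot be lowered.

\begin{theorem}\label{th3}
Let $2\le p<6$. For all $\ve,K>0$ there are smooth admissible data with $\rho_0>0$, $\te_0=1$ and
\[
\|\rho_0-1\|_p+\|\na u_0\|_2+C_0+D_0\le\ve
\]
for which no classical solution on $[0,\ve]$ satisfies
\begin{equation}\label{K}
\sup_{0\le t\le\ve}\big(\|\rho\|_p+\|u\|_{H^1}+\|P\|_2\big)\le K .
\end{equation}
\end{theorem}

\begin{remark}
Under \eqref{M}, the three functions in $D_0$ are bounded in $L^2$, and their $L^1$ norms are at most $CC_0^{1/2}$. Hence $D_0\le CC_0^{1/3}$, and Theorem \ref{th1} covers the data of \cite{LLW}. It also covers data of large energy. Let $\varrho\ge0$ be any smooth periodic function of mean one. Take $u_0=0$, $\te_0=1$, and let $\rho_0$ be the normalized multiple of $\varrho(x/h)$. These data are admissible because $|\na\varrho|\le C\sqrt\varrho$. As $h\to0$ we have $D_0\to0$, while $C_0$ tends to $R|\Om|$ times the mean of $\varrho\log\varrho$, which can be arbitrarily large.
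\end{remark}

\begin{remark}
Let $0<\beta<1/2$ and $x_0\in\Om$. For a fixed small $\epsilon>0$, Theorem \ref{th1} applies to normalized smooth truncations of $1+\epsilon|x-x_0|^{-\beta}$ at every height, and Theorem \ref{th2} applies without truncation. A criterion whose threshold shrinks as $\sup\rho_0$ grows cannot give this. The order $t^{-1}$ in \eqref{r3} is optimal: by \eqref{logi} below, $\sup\rho(t)\to(1-e^{-at})^{-1}$ when $D_0\to0$ and $\sup\rho_0\to\infty$.
\end{remark}

\begin{remark}
The equations are invariant under $(\rho,u,\te)\mapsto(\frac kl\rho,\,lu,\,l^2\te)(kx,klt)$, and so is the product $\|\rho_0\|_6\|\na u_0\|_2$. This explains the exponent. The endpoint $p=6$ is left open. Theorem \ref{th3} shows that the estimates fail below it; it does not assert blow-up. The number $\ve$ comes from a compactness argument and is not explicit.
\end{remark}

We now describe the proof. The main step is a set of estimates on a time interval that depends only on the bounds \eqref{M}. We use Hoff's effective viscous flux and material derivatives \cite{H97}, and a linear splitting in the spirit of \cite{H02}. The boundary terms, first treated in \cite{CL}, are removed by a tangential correction of $\dot u$.

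The first difficulty is that the equation for $\dot u$ calls for $\|\rho\dot\te\|_2$, whereas the temperature equation controls $\|\sr\dot\te\|_2$. For unbounded $\rho$, interpolation loses a power of $t$ that cannot be afforded near $p=6$. We therefore split off the part of $\te$ that obeys the maximum principle, and estimate it by inequality \eqref{key} below, which loses nothing at $p=6$.

The second difficulty is that only weak smallness is available. Because $P$ is linear in $\rho$, a weak limit of solutions is again a solution. In one dimension this goes back to Serre \cite{Se} and to Amosov and Zlotnik; see \cite{Z} and the references there. A weak--strong uniqueness argument identifies the limit with the equilibrium. It compares the densities in $L^2$ as in Germain \cite{G}, and the temperatures in a negative norm. Negative norms are used for related purposes in \cite{H06,DK,Z}.

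Finally, a formula of the type found in \cite{KS} shows that the density follows a logistic law along particle paths. This first makes the density bounded and later makes the energy small. At that time we apply the theorem of \cite{LLW}. Restarting a small-energy theorem at a positive time is also a step in \cite{DK}.

Section 2 collects the tools. Sections 3 and 4 contain the lower- and higher-order estimates. Section 5 treats weak limits and uniqueness, and Section 6 proves the theorems. Since $\Om$ is bounded, we may and do assume $6<p\le12$ in the proofs of Theorems \ref{th1} and \ref{th2}.

\section{Preliminaries}

We use two results of \cite{LLW}. The first is their Theorem 1.1. The regularity \eqref{class} is obtained in its proof, and the bounds on $\te_\infty=\lim\bar P/R$ come from their Lemma 3.1.

\begin{lemma}\label{llw}
For each $M_*>0$ there are $\ve_*,C,\alpha>0$ with the following property. Admissible data with $\te_0\in H^2$, $\na\te_0\cdot n=0$ on $\partial\Om$, $\sup\rho_0<3$, $\sup\te_0\le2$, $\|\na u_0\|_2\le M_*$ and $C_0\le\ve_*$ generate a global classical solution. It satisfies $\rho\le6$, and \eqref{r2} holds for $t\ge1$ with some $\te_\infty\in[C^{-1},C]$.
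\end{lemma}

We call data \emph{regular} if $(\rho_0,u_0,\te_0)\in H^3$, $\inf\rho_0>0$, $\inf\te_0>0$, \eqref{bc} holds, and
\begin{equation}\label{fo}
n\cdot\big(Lu_0-R\na(\rho_0\te_0)-\rho_0u_0\cdot\na u_0\big)=0\qquad\text{on }\partial\Om .
\end{equation}

\begin{lemma}\label{reg}
Regular data generate a unique local solution with $(\rho,u,\te)\in C([0,T];H^3)$, $(u_t,\te_t)\in C([0,T];H^1)$ and $\rho,\te>0$, which we call a regular solution. Suppose that it exists on $[0,T)$, $T\le1$, and that
\begin{equation}\label{B}
\sup_{t<T}\big(\|\rho\|_\infty+\|u\|_{H^1}+\|\te\|_{H^1}+\|\sr\dot u\|_2\big)+\int_0^T\big(\|\dot u\|_{H^1}^2+\|\sr\dot\te\|_2^2\big)dt\le B .
\end{equation}
Then it extends beyond $T$. Its norms in \eqref{class} are bounded in terms of $B$, $\tau$, $\|\rho_0\|_{W^{2,q}}$ and $\|u_0\|_{H^2}$, independently of $\inf\rho_0$ and $\inf\te_0$.
\end{lemma}

The local existence is \cite[Lemma 2.1]{LLW}. The rest is the content of Lemmas 4.1--4.6 and of the continuation argument in Proposition 5.1 there. These are stated in \cite{LLW} under the small-energy hypothesis. That hypothesis serves only to supply the bounds \eqref{B}, which are reached at the beginning of Step 1 of their Lemma 4.1, and the subsequent arguments use only these bounds.

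Next we recall the elliptic estimates. Since $\Om$ is simply connected, for $1<r<\infty$ and $v\cdot n=0$ on $\partial\Om$ we have (see \cite{vW})
\begin{equation}\label{dc}
\|v\|_{W^{1,r}}\le C(\|\div v\|_r+\|\curl v\|_r).
\end{equation}
In particular, the form $\int(\nu\div v\div\varphi+\mu\curl v\cdot\curl\varphi)$ is coercive on $V$. Let $\nu\Delta\Pi=P-\bar P$ with $\na\Pi\cdot n=0$ on $\partial\Om$. Then $v=u-\na\Pi$ satisfies $Lv=\rho\dot u$ and the slip conditions, and $\nu\div v=F+\bar P$, $\curl v=\omega$. The $W^{2,r}$ estimate \cite{ADN} and \eqref{dc} give
\begin{equation}\label{ell}
\|F+\bar P\|_{W^{1,r}}+\|\omega\|_{W^{1,r}}\le C\|\rho\dot u\|_r,\qquad
\|u\|_{W^{1,r}}\le C(\|F\|_r+\|\omega\|_r+\|P\|_r).
\end{equation}

The following inequalities replace the upper bound of the density.

\begin{lemma}\label{wi}
Let $\rho\ge0$, $\bar\rho=1$ and $\|\rho\|_6\le K$. Then, with $C=C(K,\Om)$,
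\begin{gather}
\|f\|_{H^1}\le C\Big(\|\na f\|_2+\Big|\int\rho f\Big|\Big)\le C(\|\na f\|_2+\|\sr f\|_2),\label{poi}\\
\|\rho f\|_{12/7}\le C\|\sr f\|_2,\qquad \|\rho f\|_2\le C\|\sr f\|_2^{2/3}\|f\|_{H^1}^{1/3}.\label{w2}
\end{gather}
If $\phi\in H^2$, $z\in H^1$, $\Delta\phi=\rho z$ and $\na\phi\cdot n=0$ on $\partial\Om$, then
\begin{equation}\label{key}
\|\rho z\|_2^2\le C\|\phi\|_\infty^{2/5}\|\na\phi\|_2^{2/5}\|\na z\|_2^{6/5}.
\end{equation}
\end{lemma}

\begin{proof}
Inequality \eqref{poi} follows from $|\int\rho(f-\bar f)|\le\|\rho\|_{6/5}\|f-\bar f\|_6\le C\|\na f\|_2$. H\"older's inequality gives \eqref{w2}; for the second bound, write $\rho^2f^2=(\rho f^2)^{2/3}(\rho^6)^{2/9}(f^6)^{1/9}$.

For \eqref{key} we integrate by parts three times:
\begin{gather*}
\int\rho z^2=-\int\na\phi\cdot\na z\le\|\na\phi\|_2\|\na z\|_2,\\
\int|z||\na\phi|^2=-\int\phi\big(|z|\rho z+\na|z|\cdot\na\phi\big)\le2\|\phi\|_\infty\|\na\phi\|_2\|\na z\|_2,\\
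\int\rho|z|^{5/2}=-\frac32\int|z|^{1/2}\na z\cdot\na\phi\le C\|\phi\|_\infty^{1/2}\|\na\phi\|_2^{1/2}\|\na z\|_2^{3/2}.
\end{gather*}
It remains to note that $\int\rho^2z^2\le(\int\rho|z|^{5/2})^{4/5}(\int\rho^6)^{1/5}$.
\end{proof}

Finally, let $X(y,t)$ be the flow of a classical solution and $J=\det\na_yX$. Then $\rho(X,t)J=\rho_0(y)$, and $\partial_tJ=J\div u=\nu^{-1}FJ+a\rho_0\te$. Hence, with $F$ and $\te$ evaluated along the path,
\begin{equation}\label{J}
J(y,t)=e^{\frac1\nu\int_0^tF}+a\rho_0(y)\int_0^te^{\frac1\nu\int_s^tF}\,\te\,ds .
\end{equation}

\section{A priori estimates (I): lower-order estimates}

In this section $(\rho,u,\te)$ is a regular solution on $[0,T]$, $T\le1$, whose data satisfy \eqref{M}. The constants $c,C$ depend only on the coefficients, $\Om$, $p$ and $M$. We put
\[
Z=|u|+|\na u|+P .
\]

\begin{pro}\label{pr1}
There are $\delta=\delta(p)>0$ and $T_0\in(0,1]$, the latter with the same dependence as $C$, such that for $0<t\le T\le T_0$
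\begin{gather}
\|\rho\|_p+\|Z\|_2+t^{1/3}\|u\|_\infty+t^{1/2}\big(\|Z\|_4+\|\sr\dot u\|_2\big)\le C,\label{E1}\\
t^{2/3}\|\te\|_\infty+t\big(\|\te\|_{W^{1,4}}+\|\sr\dot\te\|_2\big)\le C,\label{E2}\\
\int_0^t\big(\|\te\|_{H^1}^2+s^2\|\dot u\|_{H^1}^2+s^2\|\dot\te\|_{H^1}^2\big)ds\le C,\qquad \int_0^t\|F\|_\infty\,ds\le Ct^\delta.\label{E3}
\end{gather}
\end{pro}

The proof occupies Lemmas \ref{diff}--\ref{l3}. We begin with two differential inequalities. Extend $n$ smoothly to $\overline\Om$ and set
\[
\Gamma(u,\varphi)=\big(\varphi\cdot(u\cdot\na)n\big)n,\qquad w=\dot u+\Gamma(u,u).
\]
If $\varphi\in V\cap H^2$, then $u\cdot\na(\varphi\cdot n)=0$ on $\partial\Om$, so $u\cdot\na\varphi+\Gamma(u,\varphi)\in V$. In particular $w\in V$. Moreover,
\begin{equation}\label{wd}
|w-\dot u|\le C|u|^2,\qquad|\na(w-\dot u)|\le CZ^2,\qquad|\dot w-\ddot u|\le C(|u||\dot u|+|u|^3).
\end{equation}

\begin{lemma}\label{diff}
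If $c_v\rho\dot\psi-\kappa\Delta\psi=G$ and $\na\psi\cdot n=0$ on $\partial\Om$, then
\begin{equation}\label{dt}
\frac{c_v}2\frac d{dt}\|\sr\dot\psi\|_2^2+\kappa\|\na\dot\psi\|_2^2\le C\int|\na u||\na\psi||\na\dot\psi|+\int(\dot G+G\div u)\dot\psi .
\end{equation}
If $\|\rho\|_p\le2M$, then
\begin{equation}\label{du}
\frac d{dt}\|\sr w\|_2^2+c\|w\|_{H^1}^2\le C\Big(\|\rho\dot\te\|_2^2+\|Z\|_4^4+\|u\|_\infty^2\big(\|\sr w\|_2^2+\|\sr|u|^2\|_2^2\big)\Big).
\end{equation}
\end{lemma}

\begin{proof}
We use $\frac d{dt}\int f=\int(\dot f+f\div u)$ and $(\partial_jf)\dot{}=\partial_j\dot f-\partial_ju\cdot\na f$.

Differentiate $\int(c_v\rho\dot\psi\chi+\kappa\na\psi\cdot\na\chi-G\chi)=0$ in time, for a fixed $\chi\in H^2$. The terms containing $\dot\chi=u\cdot\na\chi$ add up to zero, by the same identity with test function $\dot\chi$. This leaves
\[
\int\big(c_v\rho\ddot\psi\chi+\kappa\na\dot\psi\cdot\na\chi\big)=\int O(|\na u||\na\psi||\na\chi|)+\int(\dot G+G\div u)\chi .
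\]
By density we may take $\chi=\dot\psi(t)$, which gives \eqref{dt}.

Let $W(\varphi)$ denote the left side of \eqref{wu}, and differentiate $W(\varphi)=0$ for a fixed $\varphi\in V\cap H^2$. Now the terms containing $\dot\varphi$ add up to $W(u\cdot\na\varphi)=-W(\Gamma(u,\varphi))$. Note that $|\na\Gamma(u,\varphi)|\le CZ(|\varphi|+|\na\varphi|)$ and $\dot P=R\rho\dot\te-P\div u$. Together with \eqref{wd}, this gives
\begin{multline*}
\int\big(\rho\dot w\cdot\varphi+\nu\div w\div\varphi+\mu\curl w\cdot\curl\varphi\big)\\
\le C\int(\rho|\dot\te|+Z^2)(|\varphi|+|\na\varphi|)+C\int\rho|u|(|w|+|u|^2)|\varphi| .
\end{multline*}
Take $\varphi=w(t)$. The last integral is at most $\|\sr\|_3\|u\|_\infty\big\|\sr(|w|+|u|^2)\big\|_2\|w\|_6$, and \eqref{du} follows by coercivity.
\end{proof}

We argue by continuity. Let $A\ge1$, and let $\delta\in(0,1/8)$ be the number fixed in Lemma \ref{l3}. Assume that for $0<t\le T$
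\begin{equation}\label{boot}
\|\rho\|_p\le2M,\qquad\|Z\|_2\le A,\qquad\|Z\|_4\le t^{\delta-1/2}.
\end{equation}
We have $\|Z\|_3\le\|Z\|_2^{1/3}\|Z\|_4^{2/3}$, $\|Z\|_{12/5}\le\|Z\|_2^{2/3}\|Z\|_4^{1/3}$ and $\|u\|_\infty\le C\|u\|_6^{1/3}\|u\|_{W^{1,4}}^{2/3}$. Hence, with $\eta=CA^{4/3}T^{2\delta/3}$,
\begin{equation}\label{eta}
\|Z\|_4\le\eta t^{-1/2},\qquad\|Z\|_3+\|Z\|_{12/5}^2+\|u\|_\infty\le\eta t^{-1/3}.
\end{equation}
We assume $\eta\le1$. From now on only \eqref{eta} and $\|\rho\|_p\le2M$ are used, so the constants below do not depend on $A$ or $\delta$. Since $|S|\le CZ^2$,
\begin{equation}\label{S}
\|S\|_{6/5}\le Ct^{-1/3},\qquad\|S\|_{12/7}\le C\|Z\|_3\|Z\|_4\le Ct^{-5/6}.
\end{equation}

Write $\te=\te_1+\te_2$, where both parts satisfy the Neumann condition and
\[
c_v\rho\dot\te_1=\kappa\Delta\te_1,\quad\te_1(0)=\te_0;\qquad c_v\rho\dot\te_2=\kappa\Delta\te_2+S,\quad\te_2(0)=0 .
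\]
For a regular solution these linear problems are uniformly parabolic, and $\te_1,\te_2$ are as regular as $\te$.

\begin{lemma}\label{l1}
For $0<t\le T$ we have $0\le\te_1\le M$ and
\begin{gather}
\int_0^t\|\na\te_1\|_2^2\,ds\le C,\qquad\|\sr\te_2\|_2^2+\int_0^t\|\te_2\|_{H^1}^2\,ds\le Ct^{1/3},\label{z1}\\
\|\sr u\|_2\le C,\qquad\int_0^t\|Z\|_2^2\,ds\le Ct.\label{z2}
\end{gather}
\end{lemma}

\begin{proof}
The bounds on $\te_1$ are the maximum principle and the energy identity. Testing the equation of $\te_2$ with $\te_2$ and using \eqref{poi}, we get
\[
\frac d{dt}\|\sr\te_2\|_2^2+c\|\te_2\|_{H^1}^2\le C\|\sr\te_2\|_2^2+C\|S\|_{6/5}^2 .
\]
With \eqref{S} this proves \eqref{z1}. By \eqref{w2},
\begin{equation}\label{P2}
\int_0^t\|P\|_2^2\,ds\le Ct+Ct^{2/9}\int_0^t\|\te_2\|_{H^1}^{2/3}\,ds\le Ct .
\end{equation}
Next let $v=u-u_0$ and $y=\|\sr v\|_2^2$. Take $\varphi=v$ in \eqref{wu} and note that $\dot u=\dot v+u\cdot\na u_0$. Then
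\[
y'+c\|v\|_{H^1}^2\le C(1+\|P\|_2^2)+C\|u\|_\infty\|\na u_0\|_2\|\rho v\|_2 .
\]
By \eqref{eta} and \eqref{w2}, the last term is at most
\[
C(y/t)^{1/3}\|v\|_{H^1}^{1/3}\le\frac y{2t}+\frac c2\|v\|_{H^1}^2+C .
\]
The number $m=\sup_{t\le T}y(t)/t$ is finite. Integrating and using \eqref{P2} gives $m\le C+m/2$. Thus $y+\int_0^t\|v\|_{H^1}^2ds\le Ct$, and \eqref{z2} follows.
\end{proof}

We need an elementary fact, obtained by summing over the intervals $[2^{-j-1}t,2^{-j}t]$. If $h\ge0$ and $\int_0^ts^2h\,ds\le Nt$ for all $t\le T$, then for $0<\beta<1$
\begin{equation}\label{dy}
\int_0^ts^{4/3}h\,ds\le CNt^{1/3},\qquad\int_0^th^{\beta/2}\,ds\le C_\beta N^{\beta/2}t^{1-\beta}.
\end{equation}

\begin{lemma}\label{l2}
There is $\eta_0\in(0,1]$, independent of $A$, such that for $\eta\le\eta_0$ and $0<t\le T$
\begin{align}
t^2\|\sr\dot\te_1\|_2^2+\int_0^ts^2\|\dot\te_1\|_{H^1}^2\,ds&\le C,\label{d1}\\
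t^2\|\sr\dot\te_2\|_2^2+\int_0^ts^2\|\dot\te_2\|_{H^1}^2\,ds&\le Ct^{1/3},\label{d2}\\
t^2\|\sr\dot u\|_2^2+\int_0^ts^2\big(\|\dot u\|_{H^1}^2+\|\rho\dot\te\|_2^2\big)ds&\le Ct.\label{d3}
\end{align}
\end{lemma}

\begin{proof}
Introduce the finite quantity
\[
N=\sup_{t\le T}\frac1t\int_0^ts^2\big(\|\dot u\|_{H^1}^2+\|\rho\dot\te\|_2^2\big)ds .
\]

\emph{Step 1: the heat equation.} Let $\psi,G$ be as in Lemma \ref{diff}. The Neumann estimate in $W^{2,12/7}\subset W^{1,4}$ and \eqref{w2} give
\begin{equation}\label{g4}
\|\na\psi\|_4\le C(\|\sr\dot\psi\|_2+\|G\|_{12/7}).
\end{equation}
Since $\|\na u\|_4^2\le t^{-1}$, we infer from \eqref{dt} and \eqref{poi} that
\[
\frac d{dt}\|\sr\dot\psi\|_2^2+c\|\dot\psi\|_{H^1}^2\le\frac Ct\big(\|\sr\dot\psi\|_2^2+\|G\|_{12/7}^2\big)+C\|\dot G+G\div u\|_{6/5}^2 .
\]
On the other hand, testing the equation of $\psi$ with $\dot\psi$ gives
\[
\|\sr\dot\psi\|_2^2\le C(\|\na\psi\|_2+\|G\|_{6/5})\|\dot\psi\|_{H^1}.
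\]
Multiply the differential inequality by $t^2$, and use the last bound to absorb the term $Ct\|\sr\dot\psi\|_2^2$. We obtain
\begin{multline}\label{lin}
t^2\|\sr\dot\psi\|_2^2+\int_0^ts^2\|\dot\psi\|_{H^1}^2\,ds\\
\le C\int_0^t\Big(\|\na\psi\|_2^2+\|G\|_{6/5}^2+s\|G\|_{12/7}^2+s^2\|\dot G+G\div u\|_{6/5}^2\Big)ds .
\end{multline}

\emph{Step 2: the part $\te_1$.} Taking $G=0$ gives \eqref{d1}. By \eqref{key} with $z=c_v\dot\te_1/\kappa$, and by H\"older's inequality with exponents $5,5,5/3$,
\begin{equation}\label{t1}
\int_0^ts^2\|\rho\dot\te_1\|_2^2\,ds\le C\int_0^ts^{4/5}\|\na\te_1\|_2^{2/5}\big(s\|\na\dot\te_1\|_2\big)^{6/5}ds\le Ct .
\end{equation}

\emph{Step 3: the part $\te_2$.} We have $|\dot S+S\div u|\le CZ(|\na\dot u|+\rho|\dot\te|+Z^2)$. By \eqref{eta},
\[
s^2\|\dot S+S\div u\|_{6/5}^2\le C\eta^2s^{4/3}\big(\|\na\dot u\|_2^2+\|\rho\dot\te\|_2^2+s^{-2}\big).
\]
Therefore \eqref{lin}, \eqref{S}, \eqref{z1} and \eqref{dy} yield
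\begin{equation}\label{t2}
t^2\|\sr\dot\te_2\|_2^2+\int_0^ts^2\|\dot\te_2\|_{H^1}^2\,ds\le C(1+\eta^2N)t^{1/3}.
\end{equation}
By \eqref{w2}, it follows that
\begin{equation}\label{t3}
\int_0^ts^2\|\rho\dot\te_2\|_2^2\,ds\le C\int_0^t\big(s^2\|\sr\dot\te_2\|_2^2\big)^{2/3}\big(s^2\|\dot\te_2\|_{H^1}^2\big)^{1/3}ds\le C(1+\eta^2N)t .
\end{equation}

\emph{Step 4: the velocity.} By \eqref{eta} and \eqref{z2}, $\|\sr|u|^2\|_2\le Ct^{-1/3}$. Taking $\varphi=w$ in \eqref{wu}, we get
\[
\|\sr w\|_2^2\le C\|Z\|_2\|w\|_{H^1}+Ct^{-2/3}.
\]
Multiply \eqref{du} by $t^2$ and absorb $Ct\|\sr w\|_2^2$ as in Step 1. With \eqref{z2}, \eqref{t1} and \eqref{t3}, this gives
\[
t^2\|\sr w\|_2^2+\int_0^ts^2\|w\|_{H^1}^2\,ds\le C\int_0^t\big(1+\|Z\|_2^2+s^2\|\rho\dot\te\|_2^2\big)ds\le C(1+\eta^2N)t .
\]
By \eqref{wd} and \eqref{eta}, the same bound holds with $\dot u$ in place of $w$. Hence $N\le C(1+\eta^2N)$, and so $N\le C$ if $\eta$ is small. This proves \eqref{d2} and \eqref{d3}.
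\end{proof}

The condition $p>6$ enters in the next lemma.

\begin{lemma}\label{l3}
There is $\delta=\delta(p)\in(0,1/8)$ such that for $\eta\le\eta_0$ and $0<t\le T$ the bound \eqref{E2} holds, and
\begin{equation}\label{imp}
\|Z\|_2\le C,\qquad\|Z\|_4\le Ct^{2\delta-1/2},\qquad\int_0^t\|F\|_\infty\,ds\le Ct^\delta .
\end{equation}
\end{lemma}

\begin{proof}
We have
\[
\frac d{dt}\int(|\na u|^2+P^2)\le C\|Z\|_2\big(\|\na\dot u\|_2+\|\rho\dot\te\|_2\big)+C\|Z\|_3^3 .
\]
Multiply by $t$ and integrate. By \eqref{z2}, \eqref{d3} and \eqref{eta} we get $t\|Z\|_2^2\le Ct$.

By \eqref{g4}, \eqref{S}, \eqref{d1} and \eqref{d2}, we have $\|\na\te_1\|_4\le Ct^{-1}$ and $\|\na\te_2\|_4\le Ct^{-5/6}$. Also
\[
\frac d{dt}\|\na\te_2\|_2^2\le2\|\na\te_2\|_2\|\na\dot\te_2\|_2+C\|\na u\|_2\|\na\te_2\|_4^2 .
\]
Multiplying by $t$ and using \eqref{z1} and \eqref{d2}, we find $\|\te_2\|_{H^1}\le Ct^{-1/3}$. Hence
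\[
\|\te_2\|_\infty\le C\|\te_2\|_6^{1/3}\|\te_2\|_{W^{1,4}}^{2/3}\le Ct^{-2/3},\qquad\|\te_2\|_r\le Ct^{2/r-2/3}\quad(r\ge6).
\]
This proves \eqref{E2}. The choice $1/r=1/4-1/p$ gives
\[
\|P\|_4\le Ct^{-1/6-2/p},\qquad\text{where }\tfrac16+\tfrac2p<\tfrac12 .
\]

Next, $\|\rho\dot u\|_{2p/(p+1)}\le\|\rho\|_p^{1/2}\|\sr\dot u\|_2\le Ct^{-1/2}$. By \eqref{ell} and the Sobolev inequality,
\[
\|F\|_{r_1}+\|\omega\|_{r_1}\le Ct^{-1/2},\qquad\text{where }\tfrac1{r_1}=\tfrac16+\tfrac1{2p}<\tfrac14 .
\]
Interpolating with the $L^2$ bound, we get $\|F\|_4+\|\omega\|_4\le Ct^{-\beta_1/2}$ with $\beta_1=\beta_1(p)<1$. Thus \eqref{ell} gives the second bound in \eqref{imp} for small $\delta(p)$.

Finally let $1/r_2=1/p+1/6<1/3$. By \eqref{ell},
\begin{equation}\label{Fr}
\|F\|_{W^{1,r_2}}\le C(1+\|\rho\|_p\|\dot u\|_6)\le C(1+\|\dot u\|_{H^1}).
\end{equation}
Interpolation with $\|F\|_2\le C$ gives $\|F\|_\infty\le C(1+\|\dot u\|_{H^1})^{\beta_2}$ with $\beta_2=\beta_2(p)<1$. By \eqref{d3} and \eqref{dy}, the last bound in \eqref{imp} holds for $\delta\le1-\beta_2$.
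\end{proof}

\begin{proof}[Proof of Proposition \ref{pr1}]
By \eqref{J} and \eqref{imp}, $J\ge e^{-Ct^\delta}$. Since $\int\rho^r=\int\rho_0^rJ^{1-r}$,
\begin{equation}\label{Lr}
\|\rho(t)\|_r\le e^{Ct^\delta}\|\rho_0\|_r\qquad(1\le r\le\infty).
\end{equation}
Choose $A$ larger than twice the constant in \eqref{imp}, and larger than twice the bound on $\|Z(0)\|_2$ given by \eqref{M}. Then choose $T_0$ so small that $\eta\le\eta_0$, and that \eqref{imp} and \eqref{Lr} improve all three inequalities in \eqref{boot} strictly. These inequalities hold for small $t$, so by continuity they hold on $(0,T]$. Lemmas \ref{l1}--\ref{l3} now give \eqref{E1}--\eqref{E3}.
\end{proof}

\begin{lemma}\label{low}
If $\te_0\ge\underline\te>0$, then $\rho\le C'/t$ for $0<t\le T\le T_0$, where $C'$ depends also on $\underline\te$.
\end{lemma}

\begin{proof}
Let $m(t)=\exp(-\frac a{c_v}\int_0^t\|F\|_\infty ds)$, so that $c\le m\le1$. For $0<k\le\underline\te$ put $f=(km-\te)_+$, so that $f(0)=0$. Since $S\ge-P\div u=-a\rho\te(F+R\rho\te)$, on $\{f>0\}$ we have
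\[
c_v\rho\dot f-\kappa\Delta f\le-a\rho(km-\te)\|F\|_\infty+aR\rho^2\te^2\le C\rho^2 .
\]
Testing with $f$ and using \eqref{poi}, we get
\[
\frac d{dt}\|\sr f\|_2^2\le C\|\sr f\|_2^2+C\|\rho^21_{\{f>0\}}\|_{6/5}^2\le C\|\sr f\|_2^2+C\Big(\int_{\{f>0\}}\rho\Big)^{6/5}.
\]
Here we interpolated $\rho$ between $L^1$ and $L^6$. Fix $t$ and let $\Psi(k)=\sup_{s\le t}\int_{\{\te<km\}}\rho\le|\Om|$. For $h<k$ it follows that
\[
(k-h)^2\Psi(h)\le Ct\,\Psi(k)^{6/5}.
\]
Stampacchia's iteration lemma \cite[Lemme 4.1]{St} gives $\Psi(\underline\te-Ct^{1/2})=0$. Hence $\te\ge c\underline\te$ for $t\le c\underline\te^2$. By \eqref{J}, $J\ge c\rho_0\underline\te\min\{t,\underline\te^2\}$ on $[0,T]$, and the claim follows.
\end{proof}

\section{A priori estimates (II): higher-order estimates}

The constants may now depend on higher norms of the data, but the time $T_0$ does not.

\begin{lemma}\label{high}
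In the setting of Proposition \ref{pr1}, \eqref{B} holds with $B$ depending only on the constants of Section 3 and on $\|\rho_0\|_\infty$, $\|\te_0\|_{H^1}$ and $\|\sqrt{\rho_0}\,\dot u(0)\|_2$.
\end{lemma}

\begin{proof}
By \eqref{Lr} and \eqref{E1}, $\rho$ and $\|Z\|_2$ are bounded. Put $Y=1+\|\sr w\|_2+\|\na\te\|_2$. From \eqref{poi}, \eqref{ell} and \eqref{wd} we get $\|\te\|_{H^1}+\|Z\|_6\le CY$. By interpolation and the Neumann estimate,
\begin{gather*}
\|u\|_\infty^2\le CY,\qquad\|Z\|_4^2+\|\te Z\|_2+\int Q\te\le CY^{3/2},\\
\|\te\|_{H^2}\le C(\|\sr\dot\te\|_2+Y^{3/2}).
\end{gather*}
Thus \eqref{du} becomes
\[
\frac d{dt}\|\sr w\|_2^2+c\|w\|_{H^1}^2\le C\|\sr\dot\te\|_2^2+CY^3 .
\]
Take $\chi=\dot\te$ in \eqref{wt}, and write $\int Q\dot\te=\frac d{dt}\int Q\te-\int(\dot Q+Q\div u)\te$. This gives
\begin{align*}
\frac d{dt}\Big(\kappa\|\na\te\|_2^2-2\int Q\te\Big)+2c_v\|\sr\dot\te\|_2^2
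&\le C\int|\na u||\na\te|^2+C\int\te Z\big(|\na\dot u|+Z^2+\rho|\dot\te|\big)\\
&\le c_v\|\sr\dot\te\|_2^2+CY^{3/2}\|w\|_{H^1}+CY^3 .
\end{align*}
Here we used $\int|\na u||\na\te|^2\le CY^{1/2}\|\te\|_{H^2}^{3/2}$. Choose $\Lambda$ large and then $\Lambda'$ large. The function
\[
\Phi=\|\sr w\|_2^2+\Lambda\Big(\kappa\|\na\te\|_2^2-2\int Q\te\Big)+\Lambda'
\]
is comparable to $Y^2$ and satisfies
\[
\Phi'+c\big(\|w\|_{H^1}^2+\|\sr\dot\te\|_2^2\big)\le CY\Phi .
\]
By \eqref{E1} and \eqref{E3}, $\int_0^TY\,dt\le C$. Gronwall's inequality and \eqref{wd} give \eqref{B}.
\end{proof}

\begin{pro}\label{loc}
There is $T_0(M)\in(0,1]$ such that admissible data satisfying \eqref{M} generate a classical solution on $[0,T_0(M)]$. It obeys \eqref{E1}--\eqref{E3}, \eqref{Lr} and the conclusion of Lemma \ref{low}.
\end{pro}

\begin{proof}
For small $\epsilon>0$ we construct regular data within $O(\epsilon)$ of $(\rho_0,u_0,\te_0)$ in $W^{2,q}\times H^2\times H^1$. Let $\rho_0^\epsilon$ be a smooth approximation of $(\rho_0+\epsilon)/(1+\epsilon)$, of mean one, with $\rho_0^\epsilon\ge(\rho_0+\epsilon)/4$. Let $\te_0^\epsilon=e^{s\Delta}\te_0+\epsilon$, where $e^{s\Delta}$ is the Neumann heat semigroup and $s$ is small. Let $u_0^\epsilon$ be a partial sum of the expansion of $u_0$ in eigenfunctions of $L$ with the slip conditions.

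To achieve \eqref{fo}, add $h^2\zeta(d/h)\,b\,n$ to $u_0^\epsilon$. Here $d$ is the distance to $\partial\Om$, $b$ is smooth, and $\zeta\in C_c^\infty(\mathbb R)$ equals $s^2/2$ near $s=0$. This term leaves $u_0^\epsilon$ and $\na u_0^\epsilon$ unchanged on $\partial\Om$ and changes $n\cdot Lu_0^\epsilon$ there by $\nu b$. Its $H^2$ norm is $O(h^{1/2})$. We choose $b$ so that \eqref{fo} holds, and then take $h$ small.

These data satisfy \eqref{M} with $2M$. By \eqref{comp}, $Lu_0^\epsilon-R\na(\rho_0^\epsilon\te_0^\epsilon)=\sqrt{\rho_0}\,g+O(\epsilon)$ in $L^2$, so $\|\sqrt{\rho_0^\epsilon}\,\dot u^\epsilon(0)\|_2$ is bounded. By Lemmas \ref{reg} and \ref{high}, the regular solutions exist up to the time given by Proposition \ref{pr1} for $2M$. They are bounded in the norms \eqref{class}, uniformly in $\epsilon$. Letting $\epsilon\to0$ as in \cite[Section 5]{LLW} yields a classical solution, and the estimates pass to the limit.
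\end{proof}

\section{Weak limits and uniqueness}

\begin{lemma}\label{cpt}
Let $(\rho_k,u_k,\te_k)$ be classical solutions on $[0,T]$ that satisfy \eqref{E1}--\eqref{E3} with a common constant. Then a subsequence converges to a weak solution $(\rho,u,\te)$. More precisely, for every $\tau>0$,
\begin{align*}
(\rho_k,\rho_ku_k,\rho_k\te_k)&\to(\rho,\rho u,\rho\te)&&\text{in }C([0,T];H^{-1}),\\
(u_k,\te_k)&\to(u,\te)&&\text{uniformly on }\overline\Om\times[\tau,T],\\
(F_k,\omega_k)&\to(F,\omega)&&\text{in }C([\tau,T];L^2),\\
(F_k,\te_k)&\to(F,\te)&&\text{in }L^1(0,T;L^\infty).
\end{align*}
\end{lemma}

\begin{proof}
The functions $\rho_k$, $\rho_ku_k$ and $\rho_k\te_k$ are bounded in $L^\infty(0,T;L^2)$. By the conservative form of the equations and the bound $\|S_k\|_{6/5}\le Ct^{-1/3}$, their time derivatives are bounded in $L^2(0,T;H^{-1})$. Hence a subsequence converges in $C([0,T];H^{-1})$.

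On $[\tau,T]$, the functions $u_k,\te_k$ are bounded in $L^\infty W^{1,4}\cap H^1L^2$. By \eqref{ell} and \eqref{Fr}, $F_k$ and $\omega_k$ are bounded in $L^\infty W^{1,12/7}$, and $F_k$ is bounded in $L^2W^{1,r_2}$ with $r_2>3$. Their time derivatives are bounded in $L^2H^{-1}$. The Aubin--Lions--Simon lemma \cite{Si} gives the stated convergences on $[\tau,T]$. By \eqref{E2} and \eqref{E3}, the interval $[0,\tau]$ contributes uniformly little to the $L^1L^\infty$ norms.

Since $\rho_k$ converges weakly and $u_k,\te_k$ converge uniformly, the products $\rho_ku_k$, $\rho_k\te_k$, $\rho_ku_k\otimes u_k$ and $\rho_k\te_ku_k$ have the expected weak limits. In particular $P_k\rightharpoonup R\rho\te$, $\rho_k\dot u_k\rightharpoonup\rho\dot u$ and $\rho_k\dot\te_k\rightharpoonup\rho\dot\te$. This gives the continuity equation and \eqref{wu}.

It remains to identify the limit of $S_k$, which is bounded in $L^\infty(\tau,T;L^2)$. Let
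\[
\Sigma=\mu(\na u+(\na u)^{\rm tr})+(\lambda\div u-P)\mathbb I .
\]
Then $\Sigma_k\rightharpoonup\Sigma$, and $\div\Sigma_k=\rho_k\dot u_k$ is bounded in $L^\infty(\tau,T;L^{12/7})$. Therefore, in the sense of distributions,
\[
S_k=\Sigma_k:\na u_k=\div(\Sigma_ku_k)-u_k\cdot\div\Sigma_k\longrightarrow\div(\Sigma u)-u\cdot\div\Sigma=S .
\]
Thus $S_k\rightharpoonup S$ in $L^2(\Om\times(\tau,T))$, and \eqref{wt} holds.
\end{proof}

\begin{lemma}\label{uni}
A weak solution $(\rho,u,\te)$ and a classical solution $(\tilde\rho,\tilde u,\tilde\te)$ on $[0,T]$ with the same data \eqref{ic} coincide. In particular, classical solutions are unique.
\end{lemma}

\begin{proof}
Let $\varrho=\rho-\tilde\rho$, $v=u-\tilde u$, $\vartheta=\te-\tilde\te$ and $I(t)=\int_0^t\|v\|_{H^1}^2ds$. We write $\tilde D=\partial_t+\tilde u\cdot\na$. The constants may depend on both solutions, and $g$ denotes functions in $L^1(0,T)$. By \eqref{class} and Definition \ref{def},
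\begin{equation}\label{g}
\|u\|_\infty^2+\|\na\tilde u\|_\infty+\|\tilde\te\|_\infty^2+\|\tilde D\tilde u\|_3^2+t\|\tilde D\tilde\te\|_3^2\in L^1(0,T).
\end{equation}

\emph{Step 1: the density.} The continuity equation can be renormalized by \cite{DL}. No boundary term arises, because $u\cdot\na d/d\in L^2$ near $\partial\Om$ by Hardy's inequality. Let $K(t)=\|\rho_0\|_\infty\exp(\nu^{-1}\int_0^t\|F\|_\infty ds)$. Since $\nu\div u\ge F$,
\[
\frac d{dt}\int(\rho-K)_+=-\int_{\{\rho>K\}}(K\div u+K')\le0 .
\]
So $\rho$ is bounded. From $\varrho_t+\div(\varrho u)=-\div(\tilde\rho v)$ we then obtain
\[
\frac d{dt}\|\varrho\|_2^2\le\|\div\tilde u\|_\infty\|\varrho\|_2^2+C\|\varrho\|_2\|v\|_{H^1},
\]
and hence
\begin{equation}\label{u1}
\|\varrho(t)\|_2^2\le Ct\,I(t).
\end{equation}

\emph{Step 2: the velocity.} In the weak sense,
\[
\rho\dot v-Lv+R\na(\rho\vartheta+\varrho\tilde\te)=-\varrho\tilde D\tilde u-\rho v\cdot\na\tilde u .
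\]
Testing with $v$ and using \eqref{g} and \eqref{u1}, we get
\begin{equation}\label{u2}
\frac d{dt}\|\sr v\|_2^2+2c_1\|v\|_{H^1}^2\le C_1\|\sr\vartheta\|_2^2+g\,\big(\|\sr v\|_2^2+I\big).
\end{equation}

\emph{Step 3: the temperature.} We have $c_v\rho\dot\vartheta-\kappa\Delta\vartheta=f_1+f_2$, where
\[
f_1=(\Sigma-\tilde\Sigma):\na v,\qquad f_2=(\Sigma-\tilde\Sigma):\na\tilde u+\tilde\Sigma:\na v-c_v\varrho\tilde D\tilde\te-c_v\rho v\cdot\na\tilde\te .
\]
Put $\mathcal D=\|v\|_{H^1}^2+\|\sr\vartheta\|_2^2+\|\tilde\te\|_\infty^2\|\varrho\|_2^2$. Then
\[
\|f_1\|_1\le C\mathcal D,\qquad\|f_2\|_{6/5}\le C\mathcal D^{1/2}+C\|\varrho\|_2\|\tilde D\tilde\te\|_3 .
\]
Let $m=\overline{\rho\vartheta}$, and let $\psi$ solve
\[
-\Delta\psi=\rho(\vartheta-m),\qquad\na\psi\cdot n|_{\partial\Om}=0,\qquad\int\rho\psi=0 .
\]
Set $\chi=\psi+m$ and $\mathcal H=\|\na\psi\|_2^2+|\Om|m^2$. By \eqref{poi}, $\|\chi\|_{H^1}^2\le C\mathcal H$. Since $\rho\vartheta$ is bounded in $L^2$, $\chi$ is bounded in $H^2$. Agmon's inequality then gives $\|\chi\|_\infty\le C\mathcal H^{1/4}$.

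Integrating the equation of $\vartheta$ gives $c_v|\Om|m'=\int(f_1+f_2)$. Testing the equation with $\psi$ and adding $m$ times this identity, we find
\[
\frac{c_v}2\mathcal H'+\kappa\int\rho(\vartheta-m)^2=c_v\int\rho(\vartheta-m)u\cdot\na\psi+\int(f_1+f_2)\chi .
\]
Note that $\int\rho\vartheta^2=\int\rho(\vartheta-m)^2+|\Om|m^2$. For every $\epsilon>0$ we therefore obtain
\begin{equation}\label{u3}
\mathcal H'+c_2\|\sr\vartheta\|_2^2\le(\epsilon+C\mathcal H^{1/4})\mathcal D+g_\epsilon(\mathcal H+I).
\end{equation}

\emph{Step 4: conclusion.} Let $\mathcal E=\|\sr v\|_2^2+c_1I+c_2^{-1}(C_1+1)\mathcal H$, and fix $\epsilon$ small. By \eqref{u1}--\eqref{u3}, $\mathcal E'\le g\mathcal E$ as long as $\mathcal H$ stays below a fixed positive number.

As $t\to0$, both $\rho v$ and $\rho\vartheta$ tend to zero weakly in $L^2$, by \eqref{ic} and \eqref{u1}. Since $v$ is bounded in $H^1$ and $L^2$ is compact in $(H^1)^*$, it follows that $\mathcal E(t)\to0$. Gronwall's inequality gives $\mathcal E\equiv0$. Thus $v=0$, $\varrho=0$ and $\rho\vartheta=0$. The equation of $\vartheta$ now gives $\na\vartheta=0$, so $\vartheta=0$ by \eqref{poi}.
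\end{proof}

\section{Proof of Theorems \ref{th1}--\ref{th3}}

\begin{pro}\label{pr2}
Consider a sequence of admissible data satisfying \eqref{M}, along which $D_0\to0$. For every $T<\infty$, the classical solution $(\rho_k,u_k,\te_k)$ exists on $[0,T]$ when $k$ is large. For every $\tau>0$,
\begin{gather}
\int_0^T\big(\|F_k+R\|_\infty+\|\te_k-1\|_\infty\big)dt\to0,\label{c1}\\
\sup_{[\tau,T]}\big(\|\rho_k-1\|_{H^{-1}}+\|u_k\|_\infty+\|\te_k-1\|_\infty+\|F_k+R\|_2+\|\omega_k\|_2\big)\to0.\label{c2}
\end{gather}
Moreover, uniformly on $\overline\Om\times[0,T]$,
\begin{equation}\label{logi}
J_k=e^{-at}+(1-e^{-at})\rho_{0,k}+o(1)(1+\rho_{0,k}).
\end{equation}
\end{pro}

\begin{proof}
Let $T_0=T_0(M)$. By Proposition \ref{loc} and Lemma \ref{cpt}, every subsequence has a further subsequence that converges on $[0,T_0]$ to a weak solution with data $(1,0,1)$. By Lemma \ref{uni}, this limit is the constant solution, for which $F=-R$. Thus \eqref{c1} and \eqref{c2} hold for $T=T_0$.

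Suppose that they hold for some $T\ge T_0$. Then \eqref{logi} follows from \eqref{J} and \eqref{c1}. Since $\rho_k(X_k,t)=\rho_{0,k}/J_k$, we get, uniformly for $t\in[T_0/2,T]$,
\begin{equation}\label{univ}
\|\rho_k(t)\|_\infty\le(1-e^{-at})^{-1}+o(1).
\end{equation}
By \eqref{univ}, \eqref{c2} and \eqref{ell}, there is $M_1$, independent of $T$ and of the sequence, with the following property. For large $k$, the state of the $k$-th solution at any time $t\in[T_0/2,T]$ satisfies \eqref{M} with $M_1$. This state is admissible, with $g=\sqrt{\rho_k}\,\dot u_k$, and its distance $D_0$ tends to zero by \eqref{c2}.

Let $T_1=\min\{T_0,T_0(M_1)\}$, and apply the first paragraph starting from the time $T-T_1/2$. By uniqueness, this extends the solutions, together with \eqref{c1} and \eqref{c2}, to $[0,T+T_1/2]$. Finitely many such steps reach any given time.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
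It suffices to consider a sequence as in Proposition \ref{pr2}, and to prove the conclusions for large $k$ with constants independent of the sequence. The existence of $\ve$ then follows by contradiction.

Let $\ve_*$ be given by Lemma \ref{llw} for $M_*=M_1$. Fix $t_1\ge1$ such that
\[
(1-e^{-at_1})^{-1}<2,\qquad 2R|\Om|e^{-at_1}<\ve_* .
\]
Apply Proposition \ref{pr2} with $T=t_1+1$. For large $k$, at time $t_1$ we have $\rho_k\le2$, $\te_k\le2$ and $\|\na u_k\|_2\le M_1$. By \eqref{logi},
\[
\|\rho_k(t_1)-1\|_1=\int|\rho_{0,k}-J_k(t_1)|=e^{-at_1}\|\rho_{0,k}-1\|_1+o(1)\le2|\Om|e^{-at_1}+o(1).
\]
On $[0,2]$ we have $\rho\log\rho-\rho+1\le|\rho-1|$. By \eqref{c2}, the kinetic and thermal parts of the energy at time $t_1$ tend to zero. Hence the energy at time $t_1$ is at most $\ve_*$ for large $k$. Lemmas \ref{llw} and \ref{uni} show that the solution is global and unique, that $\rho_k\le6$ for $t\ge t_1$, and that \eqref{r2} holds for $t\ge t_1+1$.

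On $[0,T_0]$, Proposition \ref{loc} gives \eqref{r1} and \eqref{r3}. For $t\ge T_0$ we have $\rho_k\le C$, by \eqref{univ} and the above. Since $\|\rho_0\|_r\ge|\Omega|^{1/r}$, all the density bounds follow.

Finally, for $t\in[T_0,t_1+1]$, apply \eqref{E1} and \eqref{E2} with initial time $t-T_1/2$. This bounds $\|Z\|_4$, $\|\te\|_\infty$, $\|\sr\dot u\|_2$ and $\|\sr\dot\te\|_2$ at time $t$. As the density is bounded, \eqref{ell} and the Neumann estimate bound $\|u\|_{W^{1,6}}+\|\te\|_{H^2}$ as well. This completes \eqref{r1} and \eqref{r2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Let $\ve$ be half the threshold of Theorem \ref{th1} for $2M$. Approximate $\rho_0$ in $L^p$ by extending it by zero, mollifying, adding $1/k$ and normalizing the mean. Approximate $u_0$ in $V$ by its eigenfunction expansion, and $\te_0$ by $e^{\Delta/k}\te_0$. These data are admissible, because their density is positive. For large $k$ they satisfy the hypotheses of Theorem \ref{th1} with $2M$.

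By the preceding proof, the state at every time $t\ge T_0/2$ satisfies \eqref{M} with a fixed constant. Applying Proposition \ref{loc} on overlapping intervals, we see that \eqref{E1}--\eqref{E3} hold on each $[0,T]$, uniformly in $k$. Lemma \ref{cpt} and a diagonal argument give a global weak solution. We may assume that the constants $\te_{\infty,k}$ converge, and then the estimates pass to the limit by lower semicontinuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Assume $0\in\Om$. Let $\zeta$ be a smooth, radial, nonincreasing function that equals $1$ on $B_1$ and is supported in $B_2$. For $0\le s<1$, the map $y\mapsto(1-s\zeta(y))y$ is a diffeomorphism of $\mathbb R^3$. Hence the problem
\[
\mathsf U_s+\mathsf U\cdot\na\mathsf U=0,\quad\mathsf U(y,0)=-\zeta(y)y,\qquad
\mathsf h_s+\mathsf U\cdot\na\mathsf h=0,\quad\mathsf h(y,0)=\zeta(2y)
\]
has a smooth solution for $0\le s<1$. The field $\mathsf U$ is supported in $B_2$. Also $0\le\mathsf h\le1$, and $\mathsf h(\cdot,s)$ is supported in $B_{1-s}$.

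For small $\epsilon,\ell>0$, put $s=\epsilon\ell^{-3/2}t$ and
\[
U(x,t)=\epsilon\ell^{-1/2}\mathsf U(x/\ell,s),\qquad h(x,t)=\mathsf h(x/\ell,s).
\]
Then $U_t+U\cdot\na U=0$ and $h_t+U\cdot\na h=0$. Take
\[
\rho_0=c_\ell\big(1+\epsilon\ell^{-3/p}\zeta(x/\ell)\big),\qquad u_0=U(\cdot,0),\qquad\te_0=1,
\]
where $c_\ell\to1$ normalizes the mean. For small $\ell$ we have $\|\rho_0-1\|_p+\|\na u_0\|_2\le C\epsilon$. Since $p\ge2$, also $C_0+D_0\le C\epsilon$. Fix $\epsilon$ so that the data meet the required bound.

Fix $s_*\in(0,1)$ and let $t_*=s_*\ell^{3/2}/\epsilon$, which is less than $\ve$ for small $\ell$. Below, $C_*$ may depend on $\epsilon$, $s_*$ and $K$, but not on $\ell$. Suppose that a classical solution satisfies \eqref{K}, and let $v=u-U$. Then $\rho\dot v=\rho\dot u-\rho v\cdot\na U$. On $[0,t_*]$ we have $\|U\|_{H^1}\le C_*$ and $t_*\|\na U\|_\infty\le C_*$. Taking $\varphi=v$ in \eqref{wu} gives
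\[
\frac d{dt}\|\sr v\|_2^2\le2\|\na U\|_\infty\|\sr v\|_2^2+C_*,
\]
and so $\|\sr v\|_2^2\le C_*\ell^{3/2}$ on $[0,t_*]$.

Next, $\frac d{dt}\int\rho h=\int\rho v\cdot\na h$, and \eqref{K} gives $\int_{B_\ell}\rho\le C_*\ell^{3-3/p}$. Therefore
\[
\Big|\int(\rho h)(t_*)-\int(\rho h)(0)\Big|\le C_*\,\ell^{3/2}\,\ell^{-1}\,\ell^{3/4}\,\ell^{\frac32-\frac3{2p}}=C_*\,\ell^{3-\frac3p}\,\ell^{\frac3{2p}-\frac14}.
\]
The last factor tends to zero with $\ell$, because $p<6$. On the other hand, with $c,C$ independent of $s_*$ and $\ell$,
\[
\int(\rho h)(0)\ge c\epsilon\,\ell^{3-3/p},\qquad\int(\rho h)(t_*)\le CK\big((1-s_*)\ell\big)^{3-3/p}.
\]
Choose $s_*$ so that $CK(1-s_*)^{3-3/p}<c\epsilon/2$, and then take $\ell$ small. This is a contradiction.
\end{proof}

\end{document}
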